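\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}_h}
\newcommand{\hG}{\hat G}
\newcommand{\step}[1]{\medskip\noindent\textbf{\underline{#1}}\ }
\allowdisplaybreaks

\title{An Optimal Subgradient Method for Functions with Unknown Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a nonsmooth convex function can be minimized at the rate dictated by its growth without any information about that growth. There are three results. First, we construct a method which uses only subgradients and projections, never evaluates the objective, and is given no problem constant and no target accuracy. After a start-up cost that is logarithmic in the error of an arbitrary initial length scale, it has the optimal rate at every iteration, with no logarithmic overhead. This holds for H\"olderian growth of every order, including weakly sharp minima, and for every other growth function. Second, we prove the matching lower bound for each growth function. All constants in both bounds are absolute. Third, we show that no stepsize rule, even one that sees function values, gives the same guarantee for the last iterate of the classical projected subgradient method.
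\end{abstract}

\section{Introduction}
\subsection{Motivation and Background}
Let $\C$ be a nonempty closed convex subset of a real Hilbert space $\mathcal H$, and let $h:\mathcal H\to\mathbb R$ be closed and convex. We study the problem
\begin{equation}\label{prob}
\min_{x\in\C}h(x).
\end{equation}
Write $h^*$ for its optimal value, $\X$ for its solution set, and
\[
d(x)=d(x,\X),\qquad \Delta(x)=h(x)-h^*.
\]
Suppose that the subgradients of $h$ on $\C$ have norm at most $G$. The classical algorithm for \eqref{prob} is
\begin{equation}\label{sg}
x_{k+1}=P_\C(x_k-\alpha_kg_k),\qquad g_k\in\partial h(x_k).
\end{equation}
How fast it can converge depends on how quickly $h$ grows away from $\X$. The usual model of growth is the H\"older error bound, with $c>0$ and $\theta\in(0,1]$:
\begin{equation}\tag{HEB$(c,\theta)$}
\Delta(x)\ge c\,d(x)^{1/\theta}\qquad\forall x\in\C.
\end{equation}

Put $\kappa=G/c$. Johnstone and Moulin \cite{JM} proved that their ``descending stairs'' stepsize reaches $d(x)^2\le\epsilon$ in $O(\kappa^2\epsilon^{1-1/\theta})$ steps if $1/2\le\theta<1$, and in $O(\kappa^2\ln(1/\epsilon))$ steps if $\theta=1$. Their variant DS2-SG does this without knowing $c$. It still needs $\theta$, $G$, $\epsilon$, and a bound on the diameter of $\C$.

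Later methods remove this information by comparing function values. Restart schemes lose an unbounded factor in doing so \cite{RA,RG,ACN,WG}. The bundle-level method of Jiang, Tang, and Zhang \cite{JTZ} loses only a constant, and its growth guarantees are for $\theta\le1/2$. This leaves three questions. Can one method be optimal for all $\theta\in(0,1]$, and for growth that is not a power law? Are function values needed? Can the method simply be \eqref{sg} with a well-chosen stepsize? We answer all three.

\subsection{Our Contributions}
Let $D>0$ satisfy $d(x_1)\le D$, and let $\sigma:(0,D]\to[0,1]$ be nondecreasing. We say that $h$ has \emph{growth profile} $\sigma$ if
\begin{equation}\label{growth}
\Delta(x)\ge G\,r\,\sigma(r)\qquad\text{whenever }x\in\C\text{ and }0<r\le\min\{d(x),D\}.
\end{equation}
HEB corresponds to $\sigma(r)=r^{1/\theta-1}/\kappa$, and $\sigma\equiv0$ imposes no growth at all. To each profile we attach the functions
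\begin{equation}\label{rate}
\tau(r)=\int_r^D\frac{2\,du}{u\,\sigma(u)^2}\in[0,\infty],
\qquad
R(s)=\inf\{r\in(0,D]:\tau(r)\le s\},
\end{equation}
with $\tau(r)=0$ for $r\ge D$. Our results identify $R$ as the optimal rate, whether or not $\sigma$ is known.

\begin{enumerate}
\item We give the ``audited stairs'' subgradient method, AS-SG. Its only inputs are $x_1\in\C$ and an arbitrary number $\rho_0>0$. There is an absolute constant $K$ such that, after $k\ge K(1+|\ln(\rho_0/D)|)$ subgradient evaluations, its outputs satisfy
\[
d(\hat x_k)\le8R(k/K),\qquad \Delta(\hat z_k)\le\frac{KG\,R(k/K)}{\sqrt k}
\]
(Theorem \ref{thmMain}). In particular, for weakly sharp functions it needs $O(\kappa^2\ln(2D^2/\epsilon)+|\ln(\rho_0/D)|)$ evaluations to reach $d(x)^2\le\epsilon\le D^2$.
\item For every profile with $\sigma(D)\le1/4$, no deterministic method can guarantee less than $R(6k)/5$ and $GR(6k)/(10\sqrt k)$ for these two errors. This is so even if it evaluates $h$ and knows $\sigma$, $G$, $D$, and $h^*$ (Theorem \ref{thmLower}).
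\item No stepsize rule for \eqref{sg} is optimal at every iteration when $c$ is unknown, even for $\theta=1/2$. Over problems with $\kappa\le\bar\kappa$, every rule loses a factor $\Omega(\ln\bar\kappa/\ln\ln\bar\kappa)$ in $d(x_k)^2$ (Theorem \ref{thmStep}).
\end{enumerate}
Table \ref{tab} compares the first result with earlier ones.

\begin{table}[ht]
\centering\small
\caption{Methods that adapt to unknown growth. The last column is the factor lost against the optimal complexity. Additive terms due to initialization are ignored.}\label{tab}
\begin{tabular}{|l||c|c|c|c|}
\hline
method & growth & must be given & evaluates $h$ & overhead\\ \hline
DS2-SG \cite{JM} & $1/2\le\theta\le1$ & $\theta$, $G$, $\epsilon$, diameter & no & $O(1)$\\
restarts \cite{RG} & $0<\theta\le1$ & $\epsilon$ & yes & $O(\ln\frac1\epsilon)$\\
restarts \cite{WG} & sublinear regimes & $\epsilon$, a bound on $\theta$ & yes & $O(\ln\ln\frac1\epsilon)$\\
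A-BLW \cite{JTZ} & $\theta\le1/2$, or none & -- & yes & $O(1)$\\
AS-SG & every profile & -- & no & $O(1)$\\ \hline
\end{tabular}
\end{table}

Sec.~\ref{secPrior} reviews earlier work, and Sec.~\ref{secKey} sets up the basic inequality. Sec.~\ref{secConst} shows how to approach $\X$ once $d(x)$ is known up to a constant factor, and Sec.~\ref{secAsc} shows how to estimate $d(x)$. Sec.~\ref{secMain} combines the two and proves the main theorem. Sec.~\ref{secLower} gives the matching lower bound. The result on stepsize rules is stated in Sec.~\ref{secStep} and proved in Sec.~\ref{secProof}.

\section{Prior Work on Adapting to Unknown Growth}\label{secPrior}
Linear convergence of \eqref{sg} for weakly sharp functions goes back to Polyak \cite{Pol}, whose stepsize uses $h^*$, and to Shor and Goffin \cite{Gof}, whose stepsize uses the condition number. General exponents with known parameters are treated in \cite{YL,JM} and, more recently, in \cite{WZ}. The optimal orders under HEB were stated by Nemirovskii and Nesterov \cite{NN}. A 2025 result of Wang, described in \cite{WZ}, shows that Polyak's stepsize has the minimax rate for $d(x)$ under HEB. Theorem \ref{thmLower} uses the resisting oracle technique of \cite{NY}. Its role is to cover arbitrary profiles with constants that do not depend on the profile.

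Juditsky and Nesterov \cite{JN} adapt to unknown uniform convexity up to logarithmic factors. For HEB, one can search a grid of restart schedules \cite{RA,ACN} or run several processes that share their best points \cite{RG}. Wu and Grimmer \cite{WG} analyze a scheme of the latter kind for general growth functions. They reduce the overhead to $O(\ln\ln(1/\epsilon))$ when the rate is sublinear, and ask whether such a cost is inherent.

The closest work is that of Jiang, Tang, and Zhang \cite{JTZ}. Their anytime method has the optimal order for $\theta\le1/2$ and for general convex functions. Lin and Zhang \cite{LZ} obtain a related result for a proximal bundle method under quadratic growth. Both papers rely on function values and on subproblems built from cutting planes. Both also adapt to H\"older smoothness, which we do not address. We know of no earlier method with constant overhead over the whole range $0<\theta\le1$, with or without function values.

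Without function values, even adapting to the initial distance is delicate. D-Adaptation \cite{DM} builds lower bounds on $d(x_1)$ from inner products of subgradients, and Carmon and Hinder \cite{CH} bisect on the stepsize. Their nonasymptotic complexities contain a logarithmic and a doubly logarithmic factor, respectively. For stochastic oracles a multiplicative loss is unavoidable \cite{CH2}. The case $\sigma\equiv0$ of Theorem \ref{thmMain} shows that an additive term suffices for an exact oracle.

We borrow several ideas. The constant-stepsize phases and the doubling of their length follow \cite{YL,JM}. Retaining an aggregated subgradient after a successful trial step is a bundle idea \cite{Wol}, and such warm starts are also important in \cite{JTZ}. Rejecting a guessed constant when its predicted progress fails is the guess-and-check principle, used for example in \cite{LOZ}. Our sequence of trial lengths is in the spirit of the universal restart sequence of \cite{LSZ}.

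\section{The Key Recursion}\label{secKey}
\subsection{Assumptions}
\textbf{Assumption 1.} The set $\C$ is nonempty, closed, and convex, $h$ is closed and convex, and $\X\neq\emptyset$. At every point of $\C$, the subdifferential of $h$ is nonempty and its elements have norm at most $G$. The starting point $x_1\in\C$ satisfies $d(x_1)\le D$, and $h$ has growth profile $\sigma$.

\medskip
Monotonicity of $\sigma$ is no restriction. If $D=d(x_1)>0$, the largest function satisfying \eqref{growth} is
\[
\sigma(r)=\frac1{Gr}\inf\{\Delta(x):x\in\C,\ d(x)\ge r\}.
\]
Moving $x$ toward its projection on $\X$ so that $d(x)$ is multiplied by $\lambda\in(0,1)$ multiplies $\Delta(x)$ by at most $\lambda$. Hence this $\sigma$ is nondecreasing. It is at most $1$ because $\Delta(x_1)\le GD$.

\subsection{The Recursion for Normalized Subgradients}
Since $G$ is unknown, all our procedures share a variable $\hG\le G$. It is the largest norm of any subgradient evaluated so far, including the current one, so it never decreases. A \emph{query} at $y\in\C$ evaluates some $g\in\partial h(y)$, updates $\hG$, and returns $u=g/\hG$. Thus $\|u\|\le1$. If the first subgradient is zero then $x_1$ is optimal and we stop, so we may assume $\hG>0$.

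Let $y^+=P_\C(y-\alpha u)$. Nonexpansiveness of $P_\C$ and convexity of $h$ give the standard inequality
\begin{equation}\label{key}
\|y^+-w\|^2\le\|y-w\|^2-\frac{2\alpha}{\hG}\bigl(h(y)-h(w)\bigr)+\alpha^2\qquad\forall w\in\C.
\end{equation}

\section{Constant Stepsize}\label{secConst}
Let FixedSG$(x,a,n)$ denote $n$ steps $y_{i+1}=P_\C(y_i-\alpha u_i)$ from $y_1=x$, with $\alpha=a/\sqrt n$. Its \emph{last point} is $y_{n+1}$. Its \emph{average} is $z=\sum_{i=1}^n\lambda_iy_i$, where the weights sum to one, $\lambda_i$ is proportional to $1/\hG_i$, and $\hG_i$ is the value of $\hG$ at step $i$.

\begin{proposition}\label{propFix}
Suppose Assumption 1 holds and $x\in\C$. For $1\le i\le j\le n+1$, $x^*\in\X$, and $w\in\C$,
\begin{align}
\|y_j-x^*\|^2&\le\|y_i-x^*\|^2+a^2,\label{fix1}\\
\max\{\|y_j-x\|,\|z-x\|\}&\le2d(x)+a,\label{fix2}\\
h(z)-h(w)\le\sum_{l=1}^n\lambda_lh(y_l)-h(w)&\le\frac{\hG_n}{2\sqrt n}\left(\frac{\|x-w\|^2}{a}+a\right).\label{fix3}
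\end{align}
\end{proposition}
\begin{proof}
Summing \eqref{key} with $w=x^*$ gives \eqref{fix1}. Taking $i=1$ and $x^*=P_{\X}(x)$ gives $\|y_j-x^*\|\le d(x)+a$, and \eqref{fix2} follows. For \eqref{fix3}, sum \eqref{key} over all $n$ steps and use $\sum_l1/\hG_l\ge n/\hG_n$.
\end{proof}

Define Descend$(x,\rho,b)$ as follows. Let $y$ be the last point of FixedSG$(x,\rho/64,b)$. Return $(x+y)/2$ if $\|y-x\|\ge\rho/32$, and return $x$ otherwise. This step is harmless for all parameter values, and it contracts when they are right.

\begin{lemma}\label{lemDesc}
Suppose Assumption 1 holds and $x\in\C$. Let $x^+=\mathrm{Descend}(x,\rho,b)$ and $d=d(x)$.
\begin{enumerate}
\item $\|x^+-x^*\|\le\|x-x^*\|$ for all $x^*\in\X$.
\item If $0<d\le D$, $d/6\le\rho\le16d$, and $b\,\sigma(d/4)^2\ge10^6$, then $d(x^+)\le3d/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $a=\rho/64$. If $\|y-x\|\ge2a$, then by \eqref{fix1}
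\[
\|x^+-x^*\|^2=\tfrac12\|x-x^*\|^2+\tfrac12\|y-x^*\|^2-\tfrac14\|y-x\|^2\le\|x-x^*\|^2-\tfrac12a^2.
\]
This proves part 1. In part 2 we have $d/384\le a\le d/4$. By \eqref{fix3} with $w=P_{\X}(x)$, some iterate satisfies
\[
\Delta(y_i)\le\frac{193\,Gd}{\sqrt b}<G\,\frac d4\,\sigma(d/4).
\]
So $d(y_i)<d/4$ by \eqref{growth}, and then $d(y)\le d/2$ by \eqref{fix1}. Hence $\|y-x\|\ge d/2\ge2a$ and the midpoint is returned. Convexity of $d(\cdot)$ finishes the proof.
\end{proof}

\section{An ``Ascending Stairs'' Stepsize for Estimating the Distance}\label{secAsc}
\subsection{The Method}
Lemma \ref{lemDesc} requires an estimate of $d(x)$. Testing the candidate scales separately would cost $b$ queries per test. Algorithm \ref{algAsc} instead moves up one scale per query. Whenever it doubles the stepsize, it also doubles the displacement from its starting point, which preserves the work already done.

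\begin{algorithm}[ht]
\caption{Ascend$(z,\rho,n)$}\label{algAsc}
\begin{algorithmic}[1]
\STATE $y=z$, $\alpha=\rho/\sqrt n$, $i=0$
\WHILE{$i<n$}
\STATE query $u$ at $y$
\IF{$\langle u,z-y\rangle>\alpha$}
\STATE $y\leftarrow P_\C(2y-z)$, $\alpha\leftarrow2\alpha$ \hfill(doubling step)
\ELSE
\STATE $y\leftarrow P_\C(y-\alpha u)$, $i\leftarrow i+1$ \hfill(ordinary step)
\ENDIF
\ENDWHILE
\RETURN $\rho'=\alpha\sqrt n$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lemAsc}
Suppose Assumption 1 holds and $z\in\C$. Let $\hG_->0$ and $\hG_+$ be the values of $\hG$ before and after a call of Ascend. The call makes $n+\log_2(\rho'/\rho)$ queries, and
\begin{equation}\label{asc1}
\rho\le\rho'\le\max\{\rho,\ 2\sqrt n\,\Delta(z)/\hG_-\}.
\end{equation}
Every queried point is within $\sqrt3\rho'$ of $z$, and one of them, $v$, satisfies
\begin{equation}\label{asc2}
\Delta(v)\le\frac{\hG_+}{\sqrt n}\bigl(2\rho'+\sqrt3\,d(z)\bigr).
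\end{equation}
\end{lemma}
\begin{proof}
A doubling step occurs only if
\[
\alpha<\langle u,z-y\rangle\le\frac{h(z)-h(y)}{\hG}\le\frac{\Delta(z)}{\hG_-}.
\]
This proves termination and \eqref{asc1}, and the query count follows.

Next, $\|y-z\|^2\le3i\alpha^2$ throughout. Indeed, an ordinary step increases $\|y-z\|^2$ by at most $2\alpha\langle u,z-y\rangle+\alpha^2\le3\alpha^2$, while a doubling step at most doubles $\|y-z\|$. In particular $\|y-z\|\le\sqrt3\rho'$.

Let $x^*=P_{\X}(z)$ and consider
\[
\Psi=\frac{\|y-x^*\|^2-\|z-x^*\|^2}{2\alpha}.
\]
Initially $\Psi=0$, and at all times $\Psi\ge\langle y-z,z-x^*\rangle/\alpha\ge-\sqrt{3n}\,d(z)$. By \eqref{key}, an ordinary step increases $\Psi$ by at most $\alpha/2-\Delta(y)/\hG_+$. For a doubling step, the identity
\[
\|2y-z-x^*\|^2-\|z-x^*\|^2=2\bigl(\|y-x^*\|^2-\|z-x^*\|^2\bigr)+2\|y-z\|^2
\]
and nonexpansiveness of $P_\C$ show that $\Psi$ increases by at most $\|y-z\|^2/(2\alpha)\le3n\alpha/2$. Here $\alpha$ is the stepsize before doubling. These stepsizes sum to less than the final stepsize $\alpha'=\rho'/\sqrt n$. Therefore
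\[
\frac1{\hG_+}\sum_{\text{ordinary steps}}\Delta(y)\le\frac{n\alpha'}2+\frac{3n\alpha'}2+\sqrt{3n}\,d(z).
\]
The smallest of the $n$ terms gives \eqref{asc2}.
\end{proof}

\subsection{A Two-Sided Estimate}
By \eqref{asc1}, Ascend may overshoot $d(z)$ if $\Delta(z)$ is much larger than $\hG d(z)/\sqrt n$. Algorithm \ref{algEst} prevents this by increasing $n$ gradually and recomputing $z$ at each stage.

\begin{algorithm}[ht]
\caption{Estimate$(x,\rho,b)$}\label{algEst}
\begin{algorithmic}[1]
\FOR{$n=1,2,4,\dots,2^{\lceil\log_2b\rceil}$}
\STATE $z\leftarrow$ the average of FixedSG$(x,\rho/2,n)$
\STATE $\rho\leftarrow$ Ascend$(z,\max\{\rho,\|z-x\|\},n)$
\ENDFOR
\RETURN $(\rho,z)$
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{propEst}
Suppose Assumption 1 holds and $x\in\C$. Let $(\bar\rho,\bar z)=\mathrm{Estimate}(x,\rho,b)$ and $d=d(x)$. The call makes at most $8b+\log_2(\bar\rho/\rho)$ queries, and:
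\begin{enumerate}
\item $\rho\le\bar\rho\le\max\{\rho,12d\}$.
\item If $0<d\le D$ and $b\,\sigma(d/2)^2\ge36$, then $\bar\rho\ge d/6$.
\item $\Delta(\bar z)\le G(13\bar\rho+3d)/\sqrt b$.
\end{enumerate}
\end{proposition}
\begin{proof}
The values of $n$ sum to less than $4b$ and the logarithms in Lemma \ref{lemAsc} telescope. This gives the query count.

Consider one stage, and now write $\rho$ and $\rho'\ge\rho$ for the radius before and after it. Since $\|z-x\|\le\rho'$, Lemma \ref{lemAsc} provides $v\in\C$ with
\begin{equation}\label{witness}
\|v-x\|\le(1+\sqrt3)\rho',\qquad
\Delta(v)\le\frac{\hG_+}{\sqrt n}\bigl((2+\sqrt3)\rho'+\sqrt3\,d\bigr).
\end{equation}
Put $\gamma=\sqrt n\,\Delta(z)/\hG_-$. We claim that
\begin{equation}\label{gamma}
\gamma\le\min\left\{\frac{d^2}\rho+\frac\rho4,\ \ 13\rho+3d\right\}.
\end{equation}
The first bound is \eqref{fix3} with $w=P_{\X}(x)$. If $n=1$ then $z=x$ and $\gamma\le d$, so the second bound holds. If $n\ge2$, apply \eqref{fix3} with $w$ equal to the point $v$ of the preceding stage. That stage had length $n/2$ and ended with radius $\rho$, and $\hG$ has not decreased since. Thus
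\[
\gamma\le\sqrt2\bigl((2+\sqrt3)\rho+\sqrt3\,d\bigr)+(1+\sqrt3)^2\rho+\frac\rho4\le13\rho+3d.
\]
This proves \eqref{gamma}, which at the last stage gives part 3.

By \eqref{fix2} and \eqref{asc1}, $\rho'\le\max\{\rho,\ 2d+\rho/2,\ 2\gamma\}$. The middle term is at most $\max\{\rho,4d\}$. By \eqref{gamma}, the last term is at most $12d$ if $\rho\le d/5$, at most $11d$ if $d/5\le\rho\le2d$, and at most $\rho$ if $\rho\ge2d$. So $\rho'\le\max\{\rho,12d\}$ at every stage, and part 1 follows.

Finally, suppose $\bar\rho<d/6$. By \eqref{witness}, the point $v$ of the last stage satisfies $d(v)\ge d/2$ and $\Delta(v)<3Gd/\sqrt b$. Then \eqref{growth} forces $b\,\sigma(d/2)^2<36$. This proves part 2.
\end{proof}

\section{The Audited Stairs Method for Unknown Growth}\label{secMain}
\subsection{The Method}
A call of Estimate followed by a call of Descend contracts the error as soon as the \emph{budget} $b$ is large enough. It remains to choose the budgets. We cannot observe whether a budget was large enough, but later estimates can prove that it was too small.

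Algorithm \ref{algMain} keeps a working budget $n$ and uses it once every $n$ rounds. For each power of two $m$, it keeps a number $U(m)$ that would bound all future estimates if budget $m$ had always been sufficient. When an estimate exceeds $U(n)$, the working budget is doubled. In addition, round $t$ has an ``audit'' budget $\lceil p(t)^2/t\rceil$, where $p(t)$ is the largest power of two dividing $t$. The audits have bounded average cost, yet they expose a working budget that is too small sufficiently early.

\begin{algorithm}[ht]
\caption{(AS-SG) Audited Stairs Subgradient Method}\label{algMain}
\begin{algorithmic}[1]
\REQUIRE $x_1\in\C$, $\rho_0>0$
\STATE $n=1$, and $U(m)=\infty$ for $m=1,2,4,\dots$
\FOR{$t=1,2,\dots$}
\STATE $b_t=\lceil p(t)^2/t\rceil$; if $n$ divides $t$ then $b_t\leftarrow\max\{b_t,n\}$
\STATE $(\rho_t,z_t)=\text{Estimate}(x_t,\rho_{t-1}/2,b_t)$
\STATE $x_{t+1}=\text{Descend}(x_t,\rho_t,b_t)$
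\STATE while $\rho_t>U(n)$: $n\leftarrow2n$\label{lineCheck}
\STATE for each power of two $m\le b_t$: $U(m)\leftarrow\frac34\min\{U(m),96\rho_t\}$\label{lineU}
\ENDFOR
\end{algorithmic}
\end{algorithm}

Suppose that $T$ rounds are complete after $k$ queries. The outputs are $\hat x_k=x_{T+1}$ and $\hat z_k=z_t$, where $t$ is the largest power of two not exceeding $T$. If $T=0$, both outputs are $x_1$.

\begin{theorem}\label{thmMain}
There is an absolute constant $K$ with the following property. Suppose Assumption 1 holds, let $\rho_0>0$, and put $\Lambda=|\ln(\rho_0/D)|$. Then $d(\hat x_k)$ is nonincreasing in $k$, and for all $k\ge K(1+\Lambda)$,
\[
d(\hat x_k)\le8R(k/K),\qquad h(\hat z_k)-h^*\le\frac{KG\,R(k/K)}{\sqrt k}.
\]
\end{theorem}

\begin{proof}
Monotonicity follows from Lemma \ref{lemDesc}. In particular $d(x_t)\le D$ for all $t$. Let $n_t$ and $U_t$ be the values of $n$ and $U$ at the start of round $t$. Extend $\sigma$ by $\sigma(r)=1$ for $r>D$, and define
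\[
\delta_t=\max\{d(x_t),\rho_{t-1}/24\}>0,\qquad S(r)=\frac{10^6}{\sigma(r/6)^2}\in[1,\infty].
\]
The function $S$ is nonincreasing. Call round $t$ \emph{adequate} if $b_t\ge S(\delta_t)$.

\step{One round:}
We claim that
\begin{align}
\rho_t&\le12\delta_t,&\delta_{t+1}&\le\delta_t&&\text{for every round }t,\label{all}\\
\rho_t&\ge\delta_t/8,&\delta_{t+1}&\le\tfrac34\delta_t&&\text{for every adequate round }t.\label{adeq}
\end{align}
Part 1 of Proposition \ref{propEst} gives $\rho_t\le12\delta_t$. Hence $\delta_{t+1}\le\max\{d(x_{t+1}),\delta_t/2\}$, which proves \eqref{all}. Write $d=d(x_t)$. If $d\le\frac34\delta_t$, then $\rho_t\ge\rho_{t-1}/2=12\delta_t$, and \eqref{adeq} holds for any budget. Otherwise $d/4\ge\delta_t/6$, so an adequate round has $b_t\sigma(d/4)^2\ge10^6$. Proposition \ref{propEst} then gives $\delta_t/8\le d/6\le\rho_t\le16d$, and Lemma \ref{lemDesc} gives \eqref{adeq}.

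\step{The working budget is never too large:}
We claim that
\begin{equation}\label{sound}
n_t\le n_{t+1}\le2S(\delta_t).
\end{equation}
Let $m\ge S(\delta_t)$ be a power of two. Every round $i\le t$ with $b_i\ge m$ is adequate. By induction on $i$, using \eqref{all}, \eqref{adeq}, and line \ref{lineU}, we get $U_i(m)\ge12\delta_i\ge\rho_i$ for all $i\le t$. So line \ref{lineCheck} never doubles the value $m$ during these rounds, and \eqref{sound} follows.

\step{A budget that survives has made progress:}
Let round $t$ be adequate and let $i\le t$. Let $M$ be the number of rounds $j$ with $i\le j<t$ and $b_j\ge n_{t+1}$. If $M\ge1$, lines \ref{lineCheck} and \ref{lineU} give
\[
\delta_t/8\le\rho_t\le U_t(n_{t+1})\le(3/4)^M\cdot96\cdot12\,\delta_i.
\]
Since $96^2\le(4/3)^{32}$, this and \eqref{adeq} imply $\delta_{t+1}\le(3/4)^{\max\{1,M-31\}}\delta_i$, which also holds when $M=0$. Hence $\ln(\delta_i/\delta_{t+1})\ge(M+1)/120$, and so
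\begin{equation}\label{progress}
\int_{\delta_{t+1}}^{\delta_i}S(r)\frac{dr}r\ge\frac{(M+1)S(\delta_i)}{120}.
\end{equation}

\step{Counting rounds:}
Fix $T\ge1$ and put $\bar S=S(\delta_T)$. We prove that
\begin{equation}\label{count}
T\le2^{20}\max\left\{\bar S,\ \int_{\delta_{T+1}}^{\delta_1}S(r)\frac{dr}r\right\}.
\end{equation}
We may assume $T>2^{20}\bar S$. Any $L\ge1$ consecutive integers include a multiple of a power of two larger than $L/2$. Therefore
\begin{equation}\label{audit}
\text{any $L$ consecutive rounds in $\{1,\dots,T\}$ include one with budget at least }\frac{L^2}{4T}.
\end{equation}
Cut $\{1,\dots,T\}$ into blocks after every adequate round. There may be a final block with no adequate round. By \eqref{audit} its length is at most $2\sqrt{T\bar S}\le T/4$.

Consider any other block $\{s,\dots,t\}$. Let $\ell=t-s+1$ be its length, and put $W=\int_{\delta_{t+1}}^{\delta_s}S(r)\,dr/r$.

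\step{Case 1:} $n_s=n_{t+1}$.
Every round of the block that is divisible by $n_s$ has budget at least $n_s$. In \eqref{progress} with $i=s$ we thus have $M+1\ge\ell/n_s$. Also $S(\delta_s)\ge n_s/2$ by \eqref{sound}. So $\ell\le240W$.

\step{Case 2:} $n_{t+1}\le\ell^4/T^3$.
Here $\ell\ge2$. The first $\lfloor\ell/2\rfloor\ge\ell/3$ rounds of the block are not adequate. By \eqref{audit}, one of them, say $i$, has
\[
S(\delta_i)>b_i\ge\frac{\ell^2}{36T}.
\]
Let $P$ be the least power of two with $P^2\ge n_{t+1}T$. Then $P\le2\ell^2/T$, and every round $j\le T$ divisible by $P$ has $b_j\ge n_{t+1}$. Therefore
\[
M+1\ge\frac{t-i+1}P\ge\frac{\ell}{2P}\ge\frac T{4\ell}.
\]
Now \eqref{progress} gives $\ell\le17280\,W$.

\step{Case 3:} $n_s<n_{t+1}$ and $n_{t+1}>\ell^4/T^3$.
Here $\ell<T^{3/4}n_{t+1}^{1/4}$. Different blocks of this kind end with different values of $n_{t+1}$. These values are powers of two, and by \eqref{sound} they are at most $2\bar S$. The total length of all such blocks is therefore at most
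\[
\frac{T^{3/4}(2\bar S)^{1/4}}{1-2^{-1/4}}\le8T^{3/4}\bar S^{1/4}\le\frac T4.
\]

It follows that the blocks in Cases 1 and 2 have total length at least $T/2$. Their intervals of integration do not overlap, so \eqref{count} holds.

Since $\bar S\le4\int_{3\delta_{T+1}/4}^{\delta_{T+1}}S(r)\,dr/r$ and $\delta_1\le\max\{D,\rho_0\}$, a change of variable in \eqref{count} gives
\[
T\le K_1\int_{\delta_{T+1}/8}^{\delta_1/6}\frac{dr}{r\sigma(r)^2}\le K_1\bigl(\tau(\delta_{T+1}/8)+\Lambda\bigr),\qquad K_1=2^{22}\cdot10^6.
\]
By the definition of $R$, for every $\omega\ge0$,
\begin{equation}\label{rounds}
T>K_1(\omega+\Lambda)\quad\Longrightarrow\quad\delta_{T+1}\le8R(\omega).
\end{equation}

\step{Counting queries:}
Let $2^q\le T<2^{q+1}$. Writing $t=2^{q-i}j$ with $j$ odd, we find
\[
\sum_{t\le T}\frac{p(t)^2}t\le\sum_{i=0}^q2^{q-i}\sum_{j<2^{i+1}}\frac1j\le T\sum_{i\ge0}\frac{i+1}{2^i}=4T.
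\]
So the audit budgets sum to at most $5T$. If the working budget equals $m$ during $L_m$ rounds, it contributes at most $L_m+m$, and it contributes nothing if $m>T$. The working budgets therefore sum to at most $3T$, and $\sum_{t\le T}b_t\le8T$.

Round $t$ makes at most $9b_t+1+\log_2(\rho_t/\rho_{t-1})$ queries. Moreover $\rho_T\le12\delta_1\le\max\{12D,\rho_0\}$. So the first $T$ rounds make at most $73T+4+2\Lambda$ queries.

\step{Conclusion:}
Take $K=1000K_1$ and $k\ge K(1+\Lambda)$. The number of completed rounds is then $T\ge k/100$. The largest power of two $t\le T$ satisfies $t\ge k/200$ and
\[
t-1\ge k/400>K_1(k/K+\Lambda).
\]
By \eqref{rounds}, $d(\hat x_k)\le\delta_t\le8R(k/K)$. Since $b_t\ge t$, part 3 of Proposition \ref{propEst} and \eqref{all} give $\Delta(z_t)\le159\,G\delta_t/\sqrt t\le KG\,R(k/K)/\sqrt k$.
\end{proof}

\begin{corollary}\label{corHEB}
In the setting of Theorem \ref{thmMain}, let $k\ge K(1+\Lambda)$. Then $h(\hat z_k)-h^*\le KGD/\sqrt k$. If HEB$(c,\theta)$ holds and $cD^{1/\theta-1}\le G$, then
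\[
d(\hat x_k)^2\le
\begin{cases}
64\,D^2\exp\left(-\dfrac{k}{K\kappa^2}\right),&\theta=1,\\[3mm]
64\left(D^{2-\frac2\theta}+\dfrac{1-\theta}{\theta}\cdot\dfrac{k}{K\kappa^2}\right)^{-\frac\theta{1-\theta}},&0<\theta<1.
\end{cases}
\]
The condition $cD^{1/\theta-1}\le G$ is automatic when $D=d(x_1)$.
\end{corollary}
\begin{proof}
The first claim follows from $R\le D$. For the second, evaluate \eqref{rate} with $\sigma(r)=r^{1/\theta-1}/\kappa$. The last follows from $c\,d(x_1)^{1/\theta}\le\Delta(x_1)\le G\,d(x_1)$.
\end{proof}

\subsection{Discussion}
Corollary \ref{corHEB} recovers the rates of \cite{JM} with none of $c$, $\theta$, $G$, $\epsilon$, or a diameter as input. The bounds are uniform in $\theta$, and the second tends to the first as $\theta\to1$. The method does not depend on $\sigma$, so Theorem \ref{thmMain} applies with the largest profile of the function at hand. This covers, for example, functions that are sharp at large scales and flat at small ones. Since $b_t\le t$, the method stores $O(1)$ vectors and $O(\ln k)$ scalars.

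The set $\C$ may be unbounded, and the bound $G$ is only needed locally. Indeed, \eqref{all} and part 1 of Lemma \ref{lemDesc} do not use $G$. Together with \eqref{fix2} and Lemma \ref{lemAsc}, they show that all queries lie within $35\max\{D,\rho_0\}$ of $x_1$.

Some start-up cost is unavoidable. On $h(x)=|x-D|$ with $x_1=0$, the first $k$ subgradients seen by a deterministic subgradient-only method all equal $-1$ once $D$ is large, so its output does not depend on $D$. We do not claim that $\Lambda$ is the smallest possible cost. Our value of $K$ is also very large. The theorem determines the order of the complexity, and we make no claim about practical speed.

\section{A Matching Lower Bound for Every Growth Profile}\label{secLower}
In this section a \emph{method} is any deterministic procedure that makes $k$ queries, receives a function value and a subgradient for each, and then outputs a point $\hat x$. We take $\C=\mathbb R^{2k+2}$ and $x_1=0$.

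\begin{proposition}\label{propLower}
Let $\phi:[0,\infty)\to[0,\infty)$ be convex and $G$-Lipschitz, with $0<\phi(r)<Gr$ for $r>0$. Define
\[
r_0=D,\qquad r_{j+1}^2=r_j^2-\phi(r_j)^2/G^2.
\]
For every method there are a convex $G$-Lipschitz function $h$, a choice of subgradients, and a point $x^*$ with $\|x^*\|=D$, such that $h(x^*)=0$, $h(x)\ge\phi(\|x-x^*\|)$ for all $x$, and $\|\hat x-x^*\|\ge r_k$.
\end{proposition}
\begin{proof}
Put $a_j=\phi(r_j)/G$ and number the queries $y_0,\dots,y_{k-1}$. When $y_j$ is received, choose a unit vector $e_j$ orthogonal to $y_0,\dots,y_j$ and $e_0,\dots,e_{j-1}$. Set
\[
q_j=\sum_{i<j}a_ie_i,\qquad Q_j=\sqrt{\|y_j-q_j\|^2+r_j^2},
\]
choose $s_j\in\partial\phi(Q_j)\subseteq[0,G]$, and define the affine function
\[
f_j(x)=\phi(Q_j)+\frac1{Q_j}\bigl\langle s_j(y_j-q_j)-Gr_je_j,\ x-y_j\bigr\rangle.
\]
Its gradient has norm at most $G$, because $e_j\perp y_j-q_j$. Answer the query with the value $\max_{i\le j}f_i(y_j)$ and the gradient of the first $f_i$ attaining it.

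At the end, choose a unit vector $e_k$ orthogonal to $\hat x$, to all queries, and to $e_0,\dots,e_{k-1}$. Define
\[
x^*=\sum_{i<k}a_ie_i+r_ke_k,\qquad h(x)=\max\{\phi(\|x-x^*\|),f_0(x),\dots,f_{k-1}(x)\}.
\]
Then $\|x^*\|=D$ and $\|\hat x-x^*\|\ge r_k$.

\step{The answers are valid for $h$:}
Let $i\le j<k$. The vector $x^*-q_j$ has norm $r_j$ and is orthogonal to $y_i-q_j$. So the convex function $\psi_j(y)=\phi\bigl((\|y-q_j\|^2+r_j^2)^{1/2}\bigr)$ satisfies $\psi_j(y_i)=\phi(\|y_i-x^*\|)$. It has the subgradient $s_j(y_j-q_j)/Q_j$ at $y_j$, and $e_j\perp y_i-y_j$. Hence
\[
f_j(y_i)\le\psi_j(y_i)=\phi(\|y_i-x^*\|)=\psi_i(y_i)=f_i(y_i).
\]
Thus $h(y_i)=\max_{l\le i}f_l(y_i)$, as required.

\step{The minimum is zero:}
By the subgradient inequality for $\phi$, and then by convexity and $\phi(0)=0$,
\[
f_j(x^*)=\phi(Q_j)+s_j\Bigl(\frac{r_j^2}{Q_j}-Q_j\Bigr)-\frac{r_j}{Q_j}\phi(r_j)
\le\phi\Bigl(\frac{r_j^2}{Q_j}\Bigr)-\frac{r_j}{Q_j}\phi(r_j)\le0.
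\]
So $h(x^*)=0$.
\end{proof}

For $\phi(r)=cr$ with $c<G$, the bound is $r_k=D(1-\kappa^{-2})^{k/2}$. This is exactly the guarantee of Polyak's stepsize \cite{Pol}.

\begin{theorem}\label{thmLower}
Let $G,D>0$ and $k\ge1$, and let $\sigma:(0,D]\to[0,1/4]$ be nondecreasing. For every method there is an instance satisfying Assumption 1, with $h^*=0$ and $d(x_1)=D$, on which
\[
d(\hat x)\ge\frac{R(6k)}5,\qquad h(\hat x)-h^*\ge\frac{G\,R(6k)}{10\sqrt k}.
\]
\end{theorem}
\begin{proof}
Define
\[
\phi_0(r)=2G\int_0^r\sigma(\min\{2u,D\})\,du,\qquad \phi(r)=\max\left\{\phi_0(r),\frac{Gr}{2\sqrt k}\right\}.
\]
Both functions are convex, nondecreasing, and $G/2$-Lipschitz. Integrating over $[r/2,r]$ shows that $\phi_0(r)\ge Gr\sigma(r)$ for $r\le D$. So the instance that Proposition \ref{propLower} gives for $\phi$ has profile $\sigma$ and $\X=\{x^*\}$. It satisfies $d(\hat x)\ge r_k$ and $\Delta(\hat x)\ge Gr_k/(2\sqrt k)$. It remains to show $r_k\ge R(6k)/5$.

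Put $\beta_j=\phi(r_j)/(Gr_j)\le1/2$, so that $r_{j+1}^2=(1-\beta_j^2)r_j^2$. The $\beta_j$ are nonincreasing. Let $m$ be the number of indices $j<k$ with $\beta_j>1/(2\sqrt k)$. Then
\[
r_k^2\ge\Bigl(1-\frac1{4k}\Bigr)^kr_m^2\ge\frac34r_m^2.
\]
Let $j<m$, and let $u\in[4r_{j+1},4r_j]$ with $u\le D$. Then $u\ge2r_j$, so $\beta_j=\phi_0(r_j)/(Gr_j)\le2\sigma(u)$. Such $u$ contribute at most $-4\beta_j^{-2}\ln(1-\beta_j^2)<6$ to the integral in \eqref{rate}. Hence $\tau(4r_m)\le6k$, and $R(6k)\le4r_m\le5r_k$.
\end{proof}

\section{Limits of Stepsize Rules for Unknown $c$}\label{secStep}
The methods of \cite{JM} are instances of \eqref{sg}, whereas AS-SG returns to earlier points, averages, and extrapolates. We now show that some departure from \eqref{sg} is necessary.

A \emph{stepsize rule} chooses $\alpha_k>0$ as an arbitrary function of $(x_i,h(x_i),g_i)_{i\le k}$. Let $\C$ be the set of vectors in the unit ball of $\ell^2$ with nonnegative coordinates, and let $x_1=0$.

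\begin{theorem}\label{thmStep}
Let $s>0$ be sufficiently small, and put
\[
A=10^{-5}\,\frac{\ln(1/s)}{\ln\ln(1/s)}.
\]
For every stepsize rule there are $c\in[s,1]$, a convex function $h$ satisfying HEB$(c,1/2)$ on $\C$ with $G=4$, a choice of subgradients, and $k\ge1$, such that the iterates of \eqref{sg} satisfy
\[
d(x_{k+1})^2>\frac{A}{c^2k}.
\]
\end{theorem}
\begin{proof}
See Sec.~\ref{secProof}.
\end{proof}

The rule may depend on $s$, $\theta$, $G$, and $\C$. If $c$ is also known, a decaying stepsize achieves $O(1/(c^2k))$ \cite{JM}. By Corollary \ref{corHEB} with $\rho_0=D=1$, AS-SG achieves $O(1/(c^2k))$ for all $k\ge1$ without knowing $c$.

Earlier obstructions for the last iterate \cite{ZG,KS} concern objective values and an unknown horizon. Here the error is the distance, and the loss comes from not knowing $c$. The theorem does not cover methods that run \eqref{sg} and report some point other than the current iterate.

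\section{Proof of Theorem \ref{thmStep}}\label{secProof}
Suppose that some rule guarantees $d(x_{k+1})^2\le A/(c^2k)$ for all $k\ge1$ and all instances described in the theorem. We construct oracle answers that are consistent with many instances at once. Those with a minimizer near the origin force the iterates to stay near it, while one instance has its minimizer at distance $1$.

\subsection{Preliminaries}
Define
\[
N=\lfloor4A/s^2\rfloor,\quad k_0=\lceil576A\rceil,\quad L=2305A,\quad M=k_0+L\ln N+1,\quad k_1=\lfloor(2sM)^{-2}\rfloor,
\]
and $B=2M(N/k_1)^L$. We have $M=O(\ln^2(1/s))$. For small $s$ it follows that $A\ge1$, $k_0\le k_1<N$, and $N/k_1\le32AM^2\le\ln^6(1/s)$. Hence $(N/k_1)^L\le s^{-0.14}$, and for small $s$
\begin{equation}\label{small}
B\le s^{-1/4},\qquad 3B\sqrt{A/k_1}<1/4.
\end{equation}

We define weights $w_k$ as the method runs. Each of the ranges $k_0\le k\le k_1$ and $k_1<k\le N$ is divided into consecutive \emph{windows}. A window closes at the first step at which the sum of $w_k\alpha_k$ over it reaches $1/8$. The last window of a range may stay open. Set $w_k=1$ for $k\le k_1$, and set $w_k=2^{-m}/M$ in the $m$th window of the second range. The weights are nonincreasing, and $w_k$ is determined before step $k$.

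Write points of $\ell^2$ as $x=(\xi,\zeta_1,\zeta_2,\dots)$ and the iterates as $x_k=(\xi_k,\zeta^k)$. Define the convex functions
\[
F_k(x)=\sum_{i\le k}w_i\zeta_i^2-s\xi-\min_{i\le k}\zeta_i.
\]
At step $k$ we answer with the value $F_k(x_k)$ and the vector
\[
g_k=(-s,\ 2w_1\zeta_1^k,\dots,2w_{k-1}\zeta_{k-1}^k,\ -1,\ 0,\dots).
\]
Projection onto $\C$ takes the positive part and then rescales it into the unit ball. By induction $\zeta_i^k=0$ for $i\ge k$, and
\begin{equation}\label{dyn}
\xi_{k+1}=\lambda_k(\xi_k+s\alpha_k),\qquad
\zeta_k^{k+1}=\lambda_k\alpha_k,\qquad
\zeta_i^{k+1}=\lambda_k(1-2w_i\alpha_k)_+\,\zeta_i^k\quad(i<k).
\end{equation}
Here $\lambda_k\in(0,1]$, and $\lambda_k=1$ if $\|x_{k+1}\|<1$. For $j\le k$, the minimum in $F_k(x_j)$ is zero and is attained at index $j$. So $F_k(x_j)=F_j(x_j)$ and $g_j\in\partial F_k(x_j)$.

\begin{lemma}\label{lemCons}
Let $x^*\in\C$ and $c\in[s,1]$. If $F_k(x_j)\ge F_k(x^*)+c\|x_j-x^*\|^2$ for all $j\le k$, then $\|x_{k+1}-x^*\|\le c^{-1}\sqrt{A/k}$.
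\end{lemma}
\begin{proof}
Let $h(x)=\max\{F_k(x),\,F_k(x^*)+c\|x-x^*\|^2\}$. This function satisfies HEB$(c,1/2)$ with $\X=\{x^*\}$, and its subgradients on $\C$ have norm at most $4$. The first $k$ answers are valid for $h$, so the assumed guarantee applies.
\end{proof}

\subsection{Main Proof}
We show by induction that, for $1\le k\le N$,
\begin{equation}\label{ind}
w_k\ge1/B,\qquad\|x_{k+1}\|\le\frac3{w_k}\sqrt{\frac Ak}.
\end{equation}
Assume this for all indices below $k$. For $k_0\le j<k$, \eqref{small} and \eqref{ind} give $\|x_{j+1}\|<1$. Hence $\lambda_j=1$ and $w_j\alpha_j\le w_j\|x_{j+1}\|\le1/8$.

Consider a closed window $\{a,\dots,b\}$ with $b<k$ and weight $w$. It satisfies $1/8\le w\sum_{j=a}^b\alpha_j\le1/4$. By \eqref{dyn}, $\zeta_i^{b+1}\ge\alpha_i/2$ for $a\le i\le b$. The Cauchy--Schwarz inequality and \eqref{ind} now give
\[
\frac1{256\,w^2(b-a+1)}\le\|x_{b+1}\|^2\le\frac{9A}{w^2b}.
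\]
Therefore $b+1\ge a(1+1/(2304A))\ge a\,e^{1/L}$. So before step $k$, at most $L\ln N$ windows have closed in the first range, and at most $L\ln(N/k_1)$ in the second.

Let $\bar\xi=\max_{j\le k}\xi_j$. By \eqref{dyn}, each step before $k_0$ increases $\xi$ by at most $s\lambda_j\alpha_j\le s$. The steps before $k$ in a window of weight $w$ increase it by at most $s/(4w)$ in total. In particular, the steps $j<k$ with $j\le k_1$ contribute at most $sM$.

\step{Case 1:} $k\le k_1$.
Here $w_k=1$ and $\bar\xi\le sM\le1/(2\sqrt k)$. Take
\[
x^*=\Bigl(\bar\xi,\ \underbrace{\tfrac1{2k},\dots,\tfrac1{2k}}_{k},\ 0,\dots\Bigr),
\]
so that $\|x^*\|^2\le1/(2k)$. For $j\le k$,
\[
F_k(x_j)-F_k(x^*)\ge\|\zeta^j\|^2+\frac1{4k},\qquad\|x_j-x^*\|^2\le\|\zeta^j\|^2+\frac1{2k}.
\]
Lemma \ref{lemCons} with $c=1/2$ gives $\|x_{k+1}\|\le2\sqrt{A/k}+\|x^*\|\le3\sqrt{A/k}$.

\step{Case 2:} $k>k_1$.
Let $k$ lie in the $m$th window of the second range. Then $m\le1+L\ln(N/k_1)$, so $1/w_k=2^mM\le B$. In particular $w_k\ge s$. Moreover
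\[
\bar\xi\le sM+\frac{sM}4\sum_{i=1}^m2^i\le sM2^m=\frac s{w_k}\le1.
\]
Take $x^*=(s/w_k,0,0,\dots)$. For $j\le k$,
\[
F_k(x_j)-F_k(x^*)\ge w_k\|\zeta^j\|^2+s\Bigl(\frac s{w_k}-\xi_j\Bigr)\ge w_k\|x_j-x^*\|^2.
\]
Lemma \ref{lemCons} with $c=w_k$ gives $\|x_{k+1}\|\le(\sqrt{A/k}+s)/w_k$. Since $k\le N$, we have $s\le2\sqrt{A/k}$. This completes the induction.

\medskip
By \eqref{small} and \eqref{ind}, $\|x_{N+1}\|<1/4$. Now take $x^*=(1,0,0,\dots)$. All weights are at least $s$, so for $j\le N$
\[
F_N(x_j)-F_N(x^*)\ge s\|\zeta^j\|^2+s(1-\xi_j)\ge s\|x_j-x^*\|^2.
\]
Lemma \ref{lemCons} with $c=s$ gives $\|x_{N+1}-x^*\|^2\le A/(s^2N)\le1/2$. But $\|x_{N+1}-x^*\|>3/4$. This contradiction proves Theorem \ref{thmStep}. \qed

\end{document}
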